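# A short proof of the optimal sample complexity of closeness testing under heterogeneous local privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne and Sun showed that private-coin, locally private closeness testing on $k$ symbols needs $\Theta(k^{3/2}/(\alpha^2\varepsilon_g^2))$ users from a group with privacy level $\varepsilon_g$. We give a short, self-contained proof of both directions. The upper bound is one variance identity. The lower bound replaces the usual spectral and chi-square-mixture argument by the chain rule for mutual information. The new idea is to take the second distribution to be the posterior mean of the first, given a few simulated runs of the protocol itself.

## 1. The theorem and what is new

Group 1 consists of $n_1$ users holding independent samples from a distribution $p$ on $[k]$. Group 2 consists of $n_2$ users holding independent samples from $q$. Each user sends one message through a randomizer $W$, which may depend on the user. In group $g$ the randomizer must be $\varepsilon_g$-*locally private*:
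$$W(S\mid x)\le e^{\varepsilon_g}\,W(S\mid x')\qquad\text{for all inputs }x,x'\text{ and events }S.$$
In a *private-coin* protocol the users share no randomness. A protocol is an $\alpha$-*tester* if its analyzer, with probability at least $2/3$, accepts when $p=q$ and rejects when $\mathrm{TV}(p,q)>\alpha$.

The following is the main theorem of Canonne and Sun [7] ("Local Privacy, Private-Coin"), including its optimality claim.

**Theorem 1.** Let $k\ge2$ and $\alpha,\varepsilon_1,\varepsilon_2\in(0,1]$.

**(a)** There is a private-coin $\alpha$-tester with
$$n_g=2\left\lceil \frac{225\,k^{3/2}}{\alpha^2\varepsilon_g^2}\right\rceil\qquad(g=1,2).$$

**(b)** If $\alpha\le1/4$, every private-coin $\alpha$-tester has
$$n_g\ge \frac{k^{3/2}}{2000\,\alpha^2\varepsilon_g^2}$$
for each $g$, whatever the size and privacy level of the other group. For any fixed $\alpha_0<1$, the same holds for all $\alpha\le\alpha_0$, with $2000$ replaced by a constant depending on $\alpha_0$.

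Some restriction on $\alpha$ is necessary in (b), since the problem is vacuous at $\alpha=1$.

### Previous proofs

For (a), Canonne and Sun use Hadamard response, following [1], to reduce to product distributions. They then analyze a mean tester for product distributions with two noise levels. For $\varepsilon_1=\varepsilon_2$, Mun, Kwak and Kim [17] and Kent, Berrett and Yu [14] obtain the same rate from U-statistics of noisy one-hot vectors, calibrated by permutation.

Part (b) is the harder half. Canonne and Sun quote it from the uniformity testing bound of Acharya, Canonne and Tyagi [3]. The proof in [3] has four ingredients:

1. a bound on the chi-square divergence of a mixture by the exponential moment of a bilinear form;
2. a perturbation built from the bottom eigenvectors of that form;
3. a bound on the resulting Rademacher chaos;
4. a proof that the perturbation is large in $\ell_1$.

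Berrett and Butucea [5] and Lam-Weil, Laurent and Loubes [15] give spectral arguments of the same kind, and the two-sample lower bounds in [14, 17] build on this line of work. Such arguments must also keep the perturbed vector nonnegative, and the bound in [5] gives the full rate only for $\alpha\lesssim1/\sqrt{\log k}$. The information-theoretic argument of Amin, Joseph and Mao [4] allows interaction and gives the smaller bound $k/(\alpha^2\varepsilon^2)$.

### What is new

**The proof of (b)** is, to our knowledge, new. It needs none of the four ingredients above, and no matrix appears in it. Its hard instances are Paninski's distributions [18] and averages of them, so they are automatically probability distributions.

The telescoping sum at its core adapts the "pinning" or "correlation rounding" idea of Montanari [16] and Raghavendra and Tan [19]. Steps 1 and 3 below are the usual steps of a private estimation lower bound, as in [9]. Square-root relations between testing and estimation appear for other models in [11, 13]. Our hard $q$ depends on the randomizers. This is allowed in closeness testing, but it means that we do not reprove the result of [3] for uniform $q$.

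**The proof of (a)** streamlines known ideas. It keeps the split-sample inner product of [6, 7] and uses a variant of unary encoding [10] whose second-moment matrix is exactly the identity. It needs no Hadamard transform, no product structure and no U-statistic expansion.

Sections 2 and 3 contain the whole proof of Theorem 1, using only textbook facts. Section 4 uses the same arguments to recover the public-coin local bound of [7] and to improve its private-coin shuffle bound.

## 2. The upper bound

Write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm.

**Lemma 2.** Let $D,D'$ be i.i.d. random vectors with mean $\theta$ and covariance $\Sigma$, and let $\rho>0$ satisfy $\|\Sigma\|_F\le\rho/50$. The rule "reject iff $\langle D,D'\rangle>\rho/2$" distinguishes $\theta=0$ from $\|\theta\|^2\ge\rho$ with error probability at most $1/6$.

*Proof.* Write $D=\theta+\xi$ and $D'=\theta+\xi'$. Then
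$$\langle D,D'\rangle=\|\theta\|^2+\langle\theta,\xi\rangle+\langle\theta,\xi'\rangle+\langle\xi,\xi'\rangle .$$
The last three terms are centered and uncorrelated. With $M=\max(\rho,\|\theta\|^2)$, the variance is therefore
$$2\theta^\top\Sigma\theta+\|\Sigma\|_F^2\le\left(\tfrac{2}{50}+\tfrac1{2500}\right)M^2<\tfrac{1}{24}M^2.$$
An error requires a deviation of at least $M/2$ from the mean. Apply Chebyshev's inequality. ∎

**The randomizer.** A user with input $x$ and privacy level $\varepsilon$ sends a vector $Y\in\{\pm1\}^k$ of independent signs. All are fair except $Y_x$, which has mean $\varepsilon/3$. The message $y$ has probability $2^{-k}(1+\varepsilon y_x/3)$, so privacy follows from
$$\frac{1+\varepsilon/3}{1-\varepsilon/3}\le1+\varepsilon\le e^\varepsilon .$$
If $x\sim p$, then $\mathbb E Y=\varepsilon p/3$ and $\mathbb E\,YY^\top=I$. Thus $3Y/\varepsilon$ has mean $p$ and covariance $\preceq(9/\varepsilon^2)I$.

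**The analyzer.** Given $\rho>0$, split group $g$ into two batches of
$$m_g=\left\lceil \frac{900\sqrt k}{\rho\,\varepsilon_g^2}\right\rceil\tag{1}$$
users. Let $D$ be the average of $3Y/\varepsilon_1$ over the first batch of group 1, minus the average of $3Y/\varepsilon_2$ over the first batch of group 2. Form $D'$ in the same way from the second batches. These vectors are i.i.d., with mean $p-q$ and covariance
$$\Sigma\preceq\left(\frac9{m_1\varepsilon_1^2}+\frac9{m_2\varepsilon_2^2}\right)I\preceq\frac{\rho}{50\sqrt k}\,I .$$
Hence $\|\Sigma\|_F\le\rho/50$, and Lemma 2 distinguishes $p=q$ from $\|p-q\|^2\ge\rho$.

By Cauchy–Schwarz, $\mathrm{TV}(p,q)>\alpha$ implies $\|p-q\|^2>4\alpha^2/k$. Taking $\rho=4\alpha^2/k$ proves Theorem 1(a). ∎

## 3. The lower bound

Logarithms are natural. We use the chain rule, data processing, $\mathrm{KL}\le\chi^2$, and Pinsker's inequality $2\,\mathrm{TV}^2\le\mathrm{KL}$. We also use two standard consequences of the chain rule:

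- If $A_1,A_2,\dots$ are independent, then $\sum_j I(A_j;B)\le I(A;B)$.
- If $B_1,B_2,\dots$ are independent given $A$, then $I(A;B)\le\sum_i I(A;B_i)$.

**The idea.** Let $p$ be random, and let $q$ be its posterior mean given some side information. A single message from group 1 then looks the same whether its input came from $p$ or from $q$. So the analyzer can only exploit *dependence between messages*. Revealing extra runs of the protocol uses up this dependence. If the group is too small, the dependence runs out before $q$ has come close to $p$.

**Setup.** By symmetry it suffices to treat group 1. Write $n=n_1$ and $\varepsilon=\varepsilon_1$, and note that $n\ge1$. Let $W_ir$ denote the law of user $i$'s message when the input has law $r$.

Put $d=\lfloor k/2\rfloor$ and $a=4\alpha\le1$. We use $2d$ of the symbols, labelled $(j,s)\in[d]\times\{1,2\}$, and let $u$ be uniform on them. For $Z$ uniform in $\{1,2\}^d$, define
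$$p_Z(j,s)=(1-a)\,u(j,s)+\frac ad\,\mathbf 1\{Z_j=s\}.$$
Then $\mathbb E\,p_Z=u$ and $\mathrm{TV}(p_Z,u)=2\alpha$.

Given $Z$, let $Y,Y^1,Y^2,\dots$ be independent runs of group 1 on $p_Z$. Each run is a vector of $n$ messages. For $t\ge0$ set
$$G_t=(Y^1,\dots,Y^t),\qquad q_t=\mathbb E[\,p_Z\mid G_t\,].$$
Finally, let $J=na^2\varepsilon^2/d$. We will show that $J\ge\sqrt d/24$.

**Step 1: one message says little about $Z$.** Fix $i$. Let $f_y(x)$ be the density of $W_i(\cdot\mid x)$ with respect to $W_iu$, evaluated at the message $y$. For almost every $y$, the numbers $f_y(x)$ have $u$-average $1$ and ratios at most $e^\varepsilon$. They therefore lie in an interval of length $e^\varepsilon-1\le2\varepsilon$.

The density of $W_ip_Z$ at $y$ is
$$1-a+\frac ad\sum_{j=1}^d f_y(j,Z_j).$$
For fixed $y$, this has mean $1$ over $Z$. The terms $f_y(j,Z_j)$ are independent, each with variance at most $\varepsilon^2$, so the density has variance at most $a^2\varepsilon^2/d$. Averaging over $y\sim W_iu$ gives
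$$I(Z;Y_i)=\mathbb E\,\mathrm{KL}(W_ip_Z\,\|\,W_iu)\le\mathbb E\,\chi^2(W_ip_Z\,\|\,W_iu)\le\frac{a^2\varepsilon^2}{d}=\frac Jn.\tag{2}$$

**Step 2: the total dependence is at most $J$.** Given $G_t$, the message $Y_i$ has law $W_iq_t$, by linearity. So a run of group 1 on $q_t$ produces exactly the product of the conditional marginals of $Y$. By the chain rule,
$$\Delta_t:=\mathbb E\,\mathrm{KL}\Big(\mathrm{law}(Y\mid G_t)\,\Big\|\,\bigotimes_i W_iq_t\Big)=\sum_{i=1}^n I(Y_i;Y_{<i}\mid G_t).$$

Because the coins are private, all messages in all runs are independent given $Z$. Hence $(G_t,Y_i,Y_{<i})$ has the same law as $(G_t,Y_i,Y^{t+1}_{<i})$, and
$$I(Y_i;Y_{<i}\mid G_t)=I(Y_i;Y^{t+1}_{<i}\mid G_t)\le I(Y_i;Y^{t+1}\mid G_t).$$
The right side equals $I(Y_i;G_{t+1})-I(Y_i;G_t)$, which telescopes. By data processing and (2), for every $T$,
$$\sum_{t<T}\Delta_t\le\sum_i I(Y_i;G_T)\le\sum_i I(Y_i;Z)\le J.\tag{3}$$

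**Step 3: $q_t$ stays far from $p_Z$ for many runs.** Let $\tau_j$ be the total variation distance between the posterior of $Z_j$ given $G_t$ and its uniform prior. Then $\mathrm{TV}(q_t,u)=\frac ad\sum_j\tau_j$. Cauchy–Schwarz, Pinsker's inequality, the two facts listed above and (2) give
$$\mathbb E\,\mathrm{TV}(q_t,u)^2\le\frac{a^2}{d}\sum_j\mathbb E\,\tau_j^2\le\frac{a^2}{2d}\sum_jI(Z_j;G_t)\le\frac{a^2}{2d}\,I(Z;G_t)\le\frac{a^2\,tJ}{2d}.\tag{4}$$

Suppose $t\le d/(32J)$. By Markov's inequality, $\Pr[\mathrm{TV}(q_t,u)\ge\alpha]\le8tJ/d\le1/4$. Since $\mathrm{TV}(p_Z,u)=2\alpha$, we have $\mathrm{TV}(p_Z,q_t)>\alpha$ with probability at least $3/4$.

**Step 4: a tester needs dependence at each such $t$.** Fix $t\le d/(32J)$. Draw $(Z,G_t)$ and run the tester, with fresh samples, in one of two experiments.

- With $(p,q)=(p_Z,q_t)$, it rejects with probability at least $\frac34\cdot\frac23=\frac12$.
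- With $(p,q)=(q_t,q_t)$, it rejects with probability at most $\frac13$.

Given $G_t$, the messages of group 2 have the same law in both experiments and are independent of those of group 1. So the KL divergence between the two laws of ($G_t$, all messages) is exactly $\Delta_t$. Pinsker's inequality gives $\Delta_t\ge2(1/6)^2=1/18$.

There are more than $d/(32J)$ integers $t$ with $0\le t\le d/(32J)$. By (3),
$$J\ge\frac1{18}\cdot\frac d{32J},\qquad\text{that is,}\qquad J\ge\frac{\sqrt d}{24}.$$
Since $J=16n\alpha^2\varepsilon^2/d$ and $d\ge k/3$,
$$n\ge\frac{d^{3/2}}{384\,\alpha^2\varepsilon^2}\ge\frac{k^{3/2}}{2000\,\alpha^2\varepsilon^2}.$$
This proves Theorem 1(b) for $\alpha\le1/4$.

**The range $1/4<\alpha\le\alpha_0$.** Let $b=\lceil2/(1-\alpha_0)\rceil$.

If $k\ge b$, replace $\{1,2\}$ by $[b]$, and take $d=\lfloor k/b\rfloor$ and $a=1$. Then $\mathrm{TV}(p_Z,u)=1-1/b\ge\alpha+1/b$. The proofs of (2), (3) and (4) are unchanged. By (4), $\Pr[\mathrm{TV}(q_t,u)\ge1/b]\le1/4$ whenever $t\le d/(2b^2J)$. Step 4 then gives $J^2\ge d/(36b^2)$, so $n\ge d^{3/2}/(6b\varepsilon^2)$, which suffices.

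If $k<b$, we only need $n=\Omega(1/\varepsilon^2)$. Let $q$ be a point mass, and let $p$ be either the same point mass or a different one. Each message from group 1 contributes $\mathrm{KL}\le\chi^2\le(e^\varepsilon-1)^2\le4\varepsilon^2$. Pinsker's inequality gives $4n\varepsilon^2\ge2/9$. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

### 4.1 One-bit messages

The protocol of [7] sends one bit per user, and ours can be modified to do the same. Take the first $k$ columns of a $K\times K$ Hadamard matrix, where $k\le K<2k$. Round each batch size up to a multiple of $K$, and assign the rows $h$ to the users of a batch equally often.

A user with row $h$ and input $x$ sends one sign $B$ with mean $\varepsilon h_x/3$. The analyzer uses $Bh$ in place of $Y$. The average of $hh^\top$ over a batch is $I$, so the batch averages have the same mean and satisfy the same covariance bound as in Section 2.

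### 4.2 Public coins

A public-coin protocol has a shared random seed, and its randomizers must be private for every value of the seed.

**Corollary 3** ([7]). With public coins, $n_g=O(k/(\alpha^2\varepsilon_g^2))$ users suffice. For $\alpha\le\alpha_0<1$, this order is necessary for each $g$.

*Proof.* For the upper bound we hash the domain, as in [2], with a uniformly random public map $h:[k]\to[64]$. Let $\theta=p-q$, and let $\theta^h$ be the difference of the hashed distributions. Then
$$\|\theta^h\|^2=\|\theta\|^2+2\sum_{x<x'}\theta_x\theta_{x'}\mathbf 1\{h(x)=h(x')\}.$$
The indicators are pairwise independent and $\sum_x\theta_x=0$. So the mean is $\frac{63}{64}\|\theta\|^2$ and the variance is at most $\|\theta\|^4/32$. By Chebyshev's inequality, $\|\theta^h\|^2\ge\|\theta\|^2/2$ with probability at least $5/6$.

Now run Section 2 on $64$ symbols with $\rho=2\alpha^2/k$. The total error is at most $1/3$, and (1) gives $m_g=\lceil3600k/(\alpha^2\varepsilon_g^2)\rceil$.

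For the lower bound, the tester must distinguish $(p_Z,u)$ from $(u,u)$ for every value of $Z$. Applying (2) for each seed shows that the KL divergence between the analyzer's two views is at most $J$ on average over $Z$. Pinsker's inequality gives $J\ge2/9$, which is the claim. When $\alpha>1/4$ and $k<b$, use point masses as before. ∎

### 4.3 The shuffle model

Here users may send several messages. The messages of each group are uniformly permuted, and the permuted list of group $g$ must be $(\varepsilon_g,\delta)$-differentially private.

**Theorem 4.** For $\varepsilon_1,\varepsilon_2\in(0,1]$ and $\delta\in(0,1)$, there is a private-coin shuffle $\alpha$-tester with
$$n_g=O\!\left(\frac{\sqrt k}{\alpha^2}+\frac{k^{3/4}\sqrt{\log(2/\delta)}}{\alpha\,\varepsilon_g}\right)\qquad(g=1,2).$$

For $\varepsilon_2\le\varepsilon_1$, Canonne and Sun obtain this $n_1$ with $n_2=(\varepsilon_1/\varepsilon_2)^2n_1$. Theorem 4 needs only $n_2=O((\varepsilon_1/\varepsilon_2)\,n_1)$. Like them, we use Poisson noise [12]. The rescaling below is a form of flattening [8].

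*Proof.* Let $\mu_g=48\log(2/\delta)/\varepsilon_g^2$. Split group $g$ into three batches of size
$$m_g=\left\lceil C\left(\frac{\sqrt k}{\alpha^2}+\frac{k^{3/4}\sqrt{\mu_g}}{\alpha}\right)\right\rceil,$$
where $C$ is a large absolute constant. Each user sends their sample and, independently for each symbol, $\mathrm{Poisson}(\mu_g/m_g)$ copies of that symbol. Every message is tagged with its batch number. The shuffled list reveals only three histograms, each with independent $\mathrm{Poisson}(\mu_g)$ noise $N_j$ in bin $j$.

*Privacy.* Drop the index $g$. Consider two datasets in which one user holds $x$ and $x'$ respectively. At the histogram produced by the first, the likelihood ratio is $(N_x+1)/N_{x'}$. By Chernoff bounds, $N_x\le(1+\varepsilon/4)\mu$ and $N_{x'}\ge(1-\varepsilon/4)\mu$, except with probability at most $2e^{-\varepsilon^2\mu/48}=\delta$. Since $1\le\varepsilon\mu/4$, the ratio is then at most
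$$\frac{1+\varepsilon/2}{1-\varepsilon/4}\le1+\varepsilon\le e^\varepsilon.$$

*Accuracy.* Let $\lambda_{gj}$ be the expected count of bin $j$ in one histogram of group $g$. That histogram is a multinomial vector plus Poisson noise, so its covariance is $\preceq\operatorname{diag}(\lambda_g)$.

In the first two batches, subtract $\mu_g$ from each count, divide by $m_g$, and take the difference between the groups. This gives i.i.d. vectors $D,D'$ with mean $p-q$ and covariance $\preceq\operatorname{diag}(v)$. The third batches, with counts $H_{gj}$, give an independent estimate $w$ of $v$:
$$v_j=\sum_g\frac{\lambda_{gj}}{m_g^2},\qquad w_j=\sum_g\frac{H_{gj}+2}{m_g^2}.$$

A binomial-plus-Poisson count $H$ with mean $\lambda$ satisfies $\mathbb E\,s^H\le e^{-\lambda(1-s)}$ for $s\in[0,1]$. Hence
$$\mathbb E\frac1{(H+2)^2}\le\mathbb E\frac1{(H+1)(H+2)}=\int_0^1(1-s)\,\mathbb E\,s^H\,ds\le\frac1{\lambda^2}.$$
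Since $v_j/w_j\le\max_g\lambda_{gj}/(H_{gj}+2)$, it follows that $\mathbb E\sum_j(v_j/w_j)^2\le2k$. Also, $\mathbb E\sum_jw_j=\sum_g(m_g+k(\mu_g+2))/m_g^2$.

Set $\rho=250\sqrt k$. For large $C$, Markov's inequality shows that with probability at least $5/6$,
$$\sum_j(v_j/w_j)^2\le24k\qquad\text{and}\qquad\sum_jw_j\le4\alpha^2/\rho.$$
Condition on such a $w$, and divide coordinate $j$ of $D$ and $D'$ by $\sqrt{w_j}$. The new covariance is $\preceq\operatorname{diag}(v_j/w_j)$, so its Frobenius norm is at most $\sqrt{24k}\le\rho/50$. The new mean is zero if $p=q$. If $\mathrm{TV}(p,q)>\alpha$, its squared norm is
$$\sum_j\frac{(p_j-q_j)^2}{w_j}\ge\frac{\|p-q\|_1^2}{\sum_jw_j}\ge\rho .$$
Lemma 2 applies, and the total error is at most $1/3$. ∎

The two remaining results of [7] follow from known tools. The public-coin shuffle bound comes from the private-coin one by domain compression, and the central bound comes from subsampling an existing tester. We do not revisit them.
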